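\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{{\rm d}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Homoclinic chaos around Kerr black holes\\ with arbitrary exterior discs or rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matter surrounding a black hole is expected to make nearby geodesic motion chaotic. Polcar and Semer\'ak supported this by evaluating the Melnikov function numerically for three static configurations, two of them pseudo-Newtonian. We prove it in general relativity, for every subextremal spin and every weak, stationary and axisymmetric source lying outside some radius $b>6M$. Whenever the source produces a non-zero tidal field, there are homoclinic orbits whose Melnikov function has simple zeros, so the bound time-like geodesics contain a Smale horseshoe. No genericity, reflection symmetry or truncation of the multipole series is assumed. The proof continues the homoclinic orbits to complex parameters at which they shrink to the ring singularity. For the Schwarzschild hole, and for the extreme Reissner-Nordstr\"om hole with any Majumdar-Papapetrou source, we also show that every homoclinic orbit which stays inside the source splits, for all but finitely many inclinations.
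\end{abstract}

\maketitle

\section{Introduction}

An accreting black hole is not isolated, and the gravity of the matter around it should destroy the integrability of Kerr geodesics. The natural place to look for this effect is the separatrix between bound and plunging orbits. Its response to a perturbation is measured by the Melnikov function, whose simple zeros imply chaos.

Polcar and Semer\'ak \cite{PS} set up this function for a pseudo-Newtonian hole with a Bach-Weyl ring or an inverted Morgan-Morgan disc, and for an extreme Reissner-Nordstr\"om hole with a Majumdar-Papapetrou ring. They found simple zeros numerically. Three questions remain: whether the splitting can be proved, whether some arrangement of the matter could cancel it, and what happens when the hole rotates. We address all three. Other related work is discussed in section \ref{remarks}.

After stating the results, we recall the Melnikov method (section \ref{method}) and derive the Hamiltonians (section \ref{ham}). Section \ref{orbits} describes the homoclinic orbits and their complex continuation. The Melnikov function is calculated in section \ref{calc}, its zeros are established in section \ref{zeros}, and section \ref{concl} concludes.

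We set the masses of the hole and of the particle to one and use Boyer-Lindquist coordinates, with
\[
y=\cos\theta,\quad \Delta=r^2-2r+a^2,\quad \Sigma=r^2+a^2y^2,\quad \sigma=\sqrt{1-a^2},\quad r_\pm=1\pm\sigma .
\]
The constants of motion are $E=-p_t$, $L=p_\phi$ and $X=L-aE$. The prograde innermost stable circular orbit has radius $r_I\le6$.

\subsection{The sources and the results}

Let $g_\epsilon=g_0+\epsilon h+O(\epsilon^2)$ be a smooth family of stationary axisymmetric metrics on $r_+<r<b$, where $g_0$ is the Kerr metric with $0\le a<1$. We call $h$ a {\em tide} if it solves the linearized vacuum equations there, is smooth on the axis and (in some gauge) on the future horizon, and has a Weyl scalar $\psi_0$ which is not identically zero. The last condition excludes a mere change of mass and spin. Nothing is assumed about the matter at $r\ge b$.

{\bf Result A.} {\em Let $h$ be a tide and let $b>\max(r_I,4)$; in particular, $b>6$ suffices for every spin. Consider the prograde equatorial homoclinic orbits with apocentre below $b$. For each of them, apart from a discrete set, the separatrices with the same periapsis and sufficiently small non-zero inclination have a Melnikov function with exactly two or exactly four zeros per period, all simple. At the corresponding $E$ and $L$, and for all sufficiently small $\epsilon\ne0$, the geodesic flow of $g_\epsilon$ has transverse homoclinic orbits and a horseshoe of bound time-like geodesics.}

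For $r_I\ge4$, i.e.\ for $a\lesssim0.56$, the condition on $b$ only requires that the vacuum region contain an equatorial homoclinic orbit.

{\bf Result B.} {\em Consider either a Schwarzschild hole with any tide, or the Majumdar-Papapetrou metric
\begin{equation}\label{MP}
-{\cal U}^{-2}\dd t^2+{\cal U}^2\dd{\bf x}^2,\qquad {\cal U}=1+1/\varrho+\epsilon V,\qquad \varrho=|{\bf x}|=r-1,
\end{equation}
with $V$ any non-constant axisymmetric harmonic function in the ball $\varrho<b-1$. For every homoclinic orbit with apocentre below $b$, the Melnikov function changes sign for all but finitely many inclinations of the orbit. The geodesic flow then has positive topological entropy for small $\epsilon\ne0$.}

The exact superpositions of a Schwarzschild hole with the rings and discs of \cite{PS} are covered by these hypotheses. They are regular on the horizon, whose metric is a constant multiple of $\dd y^2/Y+Y\dd\phi^2$ \cite{GH}. Here $Y=(1-y^2)e^{-2\epsilon(\nu-\nu_{\rm p})}$, where $\epsilon\nu$ is the external potential and $\nu_{\rm p}$ is the value of $\nu$ at both poles. If $\psi_0$ vanished, the horizon would stay round to first order, so its Gauss curvature, proportional to $Y''$, would stay constant. Then $(1-y^2)(\nu-\nu_{\rm p})$ would be a quadratic polynomial with two double zeros. This forces $\nu$ to be constant on the horizon, and hence everywhere.

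\section{The Melnikov method for a separable system}\label{method}

At fixed $E$ and $L\ne0$, time-like geodesics are the zero-level orbits of
\begin{gather}
H=\tfrac12\Sigma\,(g_\epsilon^{\mu\nu}p_\mu p_\nu+1)=H_r+H_\theta+\epsilon H_1+O(\epsilon^2),\qquad H_1=-\tfrac12\Sigma\,h^{\mu\nu}p_\mu p_\nu,\\
2H_r=\Delta p_r^2-\frac{{\cal P}(r)^2}{\Delta}+r^2,\qquad
2H_\theta=p_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2+a^2y^2 ,\nonumber
\end{gather}
where ${\cal P}(r)=Er^2-aX$. A dot denotes the derivative with respect to the associated (Mino) time $\lambda$.

For $\epsilon=0$, the Carter constant $K=2H_\theta$ is conserved, and the polar motion is periodic with a phase $\vartheta=\Upsilon_\theta\lambda+\vartheta_0$. An unstable spherical orbit $r=R_0$ is a hyperbolic periodic orbit. The function $H_r$ has zero differential on it and is constant on its separatrix. After the perturbation, the values of $H_r$ on the unstable and stable manifolds differ by $\epsilon M(\vartheta_0)+O(\epsilon^2)$, where $M=\int\{H_r,H_1\}\dd\lambda$ is taken along the unperturbed homoclinic orbit \cite{HM,Rob}. The derivative along the radial flow is $\dd/\dd\lambda-\Upsilon_\theta\,\partial/\partial\vartheta_0$, so
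\begin{equation}\label{W}
M(\vartheta_0)=\Upsilon_\theta W'(\vartheta_0),\qquad
W(\vartheta_0)=\int_{-\infty}^{\infty}\big[H_1-H_1|_{r=R_0,\,p_r=0}\big]\dd\lambda .
\end{equation}

Two standard facts will be used. A simple zero of $M$ gives, for small $\epsilon\ne0$, a transverse homoclinic orbit and hence a horseshoe near the separatrix \cite{HM,Rob}. A change of sign of $M$ gives a topological crossing of the two manifolds, which implies positive topological entropy \cite{BW}. Since $W$ is periodic, $M$ changes sign whenever $W$ is not constant.

By (\ref{W}), total derivatives do not contribute to $M$. Neither do {\em separable} terms, i.e.\ sums of a function of $(r,p_r)$ and a function of $(\theta,p_\theta)$.

\section{Hamiltonians for rotating and static holes}\label{ham}

\subsection{The general tide of a rotating hole}

Let $a>0$ and introduce
\[
v=iay,\qquad \zeta=r-v,\qquad \eta=r+v,\qquad \Delta_v=v^2+a^2,
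\]
so that $\Sigma=\zeta\eta$. The stationary axisymmetric modes of the Teukolsky equation \cite{Teu} are built from Legendre functions, and smoothness on the horizon excludes those of the second kind. Thus $\psi_0$ and $\zeta^4\psi_4/\Delta^2$ are series in $P_l''(\frac{r-1}{\sigma})\,(1-y^2)P_l''(y)$ with $l\ge2$.

A solution $\Psi$ of the spin $-2$ Teukolsky equation generates a real vacuum perturbation in the ingoing radiation gauge, whose $\psi_0$ is a non-zero constant times $\partial_r^4\bar\Psi$ \cite{CCK}. We take $\Psi=\Phi/(1-y^2)$, where
\begin{equation}\label{Phi}
\Phi=\Delta^2(1-y^2)^2\sum_{l\ge2}\phi_l\,P_l''\Big(\frac{r-1}{\sigma}\Big)P_l''(y).
\end{equation}
With subscripts on $\Phi$ denoting derivatives, the Teukolsky equation reads
\begin{equation}\label{Teuk}
\Delta\Phi_{rr}-\Delta'\Phi_r=\Delta_v\Phi_{vv}-2v\Phi_v .
\end{equation}
Since $[(u^2-1)^2P_l''(u)]''''=(l-1)l(l+1)(l+2)P_l''(u)$, the complex constants $\phi_l$ can be chosen to reproduce the $\psi_0$ of $h$.

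The coefficients of $\psi_0$ are polynomially bounded on each sphere $r<b$. By the usual growth estimates for Legendre polynomials, (\ref{Phi}) therefore converges for all complex $r$ in the ellipse
\[
{\cal E}:\quad |r-r_+|+|r-r_-|<2(b-1).
\]
For $r$ in a compact subset of ${\cal E}$, it also converges for $y$ in a complex neighbourhood of $[-1,1]$.

The difference between $h$ and the perturbation generated by $\Phi$ has $\psi_0=0$. The Teukolsky-Starobinsky identity gives $\partial_r^4(\zeta^4\psi_4)=0$ for it, so its $\psi_4$ vanishes mode by mode. By Wald's theorem \cite{Wald,AHW}, a vacuum perturbation with $\psi_0=\psi_4=0$ is locally a gauge term plus a variation of the mass, spin, NUT and acceleration parameters of the Pleba\'nski-Demia\'nski family. These pieces contribute to $H_1$ as follows.
\begin{itemize}
\item The commutators of the gauge vector with $\partial_t$ and $\partial_\phi$ are Killing vectors. So the gauge vector is independent of $t$ and $\phi$, up to Killing vectors multiplied by $t$ or $\phi$. It gives a total derivative and multiples of $\dot t$ and $\dot\phi$, which are separable.
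\item The Pleba\'nski-Demia\'nski metric is a separable metric divided by $(1-{\rm const}\cdot ry)^2$. Its variation gives separable terms and a real multiple of $ry\Sigma$.
\end{itemize}
We keep the term $ry\Sigma$, with an arbitrary coefficient.

\subsection{Removal of the poles}

The tetrad components of the momentum which enter the radiation-gauge metric are proportional to $A=[\dot r-{\cal P}(r)]/\Delta$ and $C=[\dot v-{\cal P}(v)]/\Delta_v$. Put $J=A-C$ and $N_{AC}=AC+E(A+C)+1$, and define $N_{AA}$ and $N_{CC}$ likewise. The unperturbed geodesic equations become
\begin{gather}
\dot r=\Delta A+{\cal P}(r),\quad \dot A=A^2-rN_{AA},\qquad
\dot v=\Delta_vC+{\cal P}(v),\quad \dot C=-vN_{CC},\nonumber\\
\Delta A^2+2{\cal P}(r)A+r^2=\Delta_vC^2+2{\cal P}(v)C+v^2=-K.\label{eom}
\end{gather}
Inserting the Kinnersley spin coefficients into the reconstruction formula of \cite{CCK} shows that the contribution of $\Phi$ to $H_1$ is a non-zero real constant times the real part of
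\[
{\cal G}_0=\frac{\zeta}{\eta}\big(C^2\Phi_{rr}+2AC\Phi_{rv}+A^2\Phi_{vv}\big)
+\frac{2J}{\eta}\big(C\Phi_r+A\Phi_v\big)-\frac{2\zeta AC}{\eta^2}\big(\Phi_r+\Phi_v\big).
\]

The pole at $\eta=0$ can be removed by a total derivative. Equations (\ref{eom}) imply
\begin{align*}
\zeta AC-J\dot\eta&=\eta\,(\zeta N_{AC}-AC),\\
\zeta C^2-2J\dot r+\Delta J^2&=\eta\,(\zeta N_{CC}-C^2),\\
\zeta A^2-2J\dot v-\Delta_vJ^2&=\eta\,(\zeta N_{AA}-A^2),\\
2JC-2(\zeta N_{AC}-AC)-2\dot J-\Delta'J^2&=2\eta J(C+E),\\
2JA-2(\zeta N_{AC}-AC)-2\dot J+2vJ^2&=2\eta J(A+E).
\end{align*}
Use the first identity in the last term of ${\cal G}_0$, and add $J^2/\eta$ times the difference of the two sides of (\ref{Teuk}). The result is ${\cal G}_0={\cal G}+\frac{\dd}{\dd\lambda}[2J(\Phi_r+\Phi_v)/\eta]$, where
\begin{align}
{\cal G}[\Phi]={}&(\zeta N_{CC}-C^2)\Phi_{rr}+2(\zeta N_{AC}-AC)\Phi_{rv}+(\zeta N_{AA}-A^2)\Phi_{vv}\nonumber\\
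&+2J\big[(C+E)\Phi_r+(A+E)\Phi_v\big].\label{G}
\end{align}
The factor $\Delta^2$ in (\ref{Phi}) cancels the poles of $A$. Hence ${\cal G}[\Phi]$ is a polynomial in $\dot r,\dot v,E,X$ whose coefficients are holomorphic for $r\in{\cal E}$ and small $v$. This includes the ring singularity $r=v=0$.

\subsection{Static holes}

For $a=0$ we use the Regge-Wheeler gauge \cite{RW}. The multipoles $l\le1$ are changes of mass, spin and gauge, and do not contribute to $M$. The regular stationary solutions with $l\ge2$ are
\begin{gather*}
\frac{r^2h_{tt}}{\Delta}=\frac{\Delta h_{rr}}{r^2}=\Delta P_l''(r-1)P_l(y),\qquad
\frac{h_{\theta\theta}}{r^2}=\frac{h_{\phi\phi}}{r^2\sin^2\theta}=\big[\Delta P_l''(r-1)+2P_l'(r-1)\big]P_l(y)
\end{gather*}
in even parity, and $h_{t\phi}=r\Delta P^{(1,3)}_{l-2}(r-1)\sin^2\theta\,P_l'(y)$ in odd parity. Here $P^{(1,3)}_{l-2}$ is a Jacobi polynomial. On an unperturbed geodesic, whose total angular momentum is $\sqrt K$, this gives
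\begin{gather}
H_1=\sum_{l\ge2}\big[e_l\,f^{\rm e}_l(r)P_l(y)+o_l\,EL\,f^{\rm o}_l(r)P_l'(y)\big],\label{HS}\\
f^{\rm e}_l=r^3\big[(2E^2-1)r+2\big]P_l''(r-1)+2KP_l'(r-1),\qquad f^{\rm o}_l=r^3P^{(1,3)}_{l-2}(r-1).\nonumber
\end{gather}
The real constants $e_l,o_l$ are not all zero, and the series converges in ${\cal E}$ as before.

For the metric (\ref{MP}) we take $H=\frac12\varrho^2({\bf p}^2-E^2{\cal U}^4+{\cal U}^2)$ and expand $V=-\sum e_l\varrho^lP_l(y)$. The term $l=0$ is separable. The rest of $H_1$ has the form (\ref{HS}), now with $l\ge1$, $o_l=0$ and
\begin{equation}\label{HMP}
f^{\rm e}_l=\varrho^{\,l-1}r\,(2E^2r^2-\varrho^2).
\end{equation}

\section{Homoclinic orbits}\label{orbits}

In all our backgrounds a separatrix obeys $\dot r^2=(1-E^2)(r-r_p)(r-R_0)^2(r_a-r)$ with $r_p<R_0<r_a$, where $r_a$ is the apocentre. The well-known solution (see e.g.\ \cite{BC,LP,PS}) can be written as
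\begin{equation}\label{hom}
r=R_0+\frac{(r_a-R_0)(1+\cos\beta)}{\cosh\kappa\lambda+\cos\beta},\qquad
\cos^2\frac\beta2=\frac{R_0-r_p}{r_a-r_p},\qquad 0<\beta<\pi,
\end{equation}
with $\kappa^2=(1-E^2)(R_0-r_p)(r_a-R_0)$. We will need the elementary transform
\begin{equation}\label{FT}
\int_{-\infty}^\infty\frac{e^{i\omega t}\,\dd t}{\cosh t+\cos\beta}=\frac{2\pi\sinh\omega\beta}{\sin\beta\,\sinh\pi\omega}\,,\qquad |{\rm Re}\,\beta|<\pi .
\end{equation}

Equatorial Kerr orbits have $K=X^2$, $r_p=0$ and
\[
\dot r^2=R(r)=(E^2-1)r^4+2r^3-\Upsilon^2r^2+2X^2r ,
\]
where $\Upsilon^2=X^2+2aEX+a^2$ is the squared frequency of small polar oscillations. In terms of $s=\sqrt{R_0}$ and $D=s^3-3s+2a$, the prograde orbits have \cite{BPT,LP}
\begin{gather}
E^2=\frac{(s^3-2s+a)^2}{s^3D},\qquad X^2=\frac{s^3(s-a)^2}{D},\qquad EX=\frac{(s^3-2s+a)(s-a)}{D},\nonumber\\
\Upsilon^2=\frac{s\,(s^4-4as+3a^2)}{D},\qquad r_a=\frac{2s^2(s-a)^2}{s^4-(2s-a)^2}.\label{par}
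\end{gather}

As $R_0$ decreases from $r_I$, the apocentre increases from $r_I$ to infinity and so leaves the vacuum region. However, {\em there is a complex path from $s=\sqrt{r_I}$ to $s=0$ along which $R_0$ and $r_a$ stay in a compact subset of ${\cal E}$.}

To construct it for $a>0$, put $z=1-a/s$. Then
\[
\frac1s=\frac{1-z}{a},\qquad \frac1{r_a}=\frac1{a^2}\Big[1-\frac12\Big(z^2+\frac{\sigma^2}{z^2}\Big)\Big].
\]
Start at $z_I=1-a/\sqrt{r_I}\in(0,1)$, follow the circle $|z|=z_I$ to $iz_I$, and then follow the imaginary axis to infinity. For $a=0$, where $1/r_a=1/2-2/s^2$, follow the line ${\rm Re}(1/s)=1/\sqrt6$ instead.

On either path ${\rm Re}(1/s)\ge1/\sqrt{r_I}$ and ${\rm Re}(1/r_a)\ge1/r_I$. So $R_0$ and $r_a$ both lie in the cardioid $|r|\le r_*(1+c)/2$, where $c=\cos\arg r$ and $r_*=\max(r_I,4)$. Now
\[
2(r_*-2)-(1+c)(r_*-1-c)=(1-c)(r_*-3-c)\ge0 ,
\]
so the cardioid lies in the region $|r|\le r_*(r_*-2)/(r_*-1-c)$. This region is the ellipse $|r|+|r-2|\le2(r_*-1)$. It is contained in ${\cal E}$ because $b>r_*$ and $|r-r_+|+|r-r_-|\le|r|+|r-2|$.

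\section{Calculation of the Melnikov function}\label{calc}

\subsection{Nearly equatorial orbits}

Fix $R_0$ and let $y=y_0\cos\vartheta+O(y_0^3)$ have a small amplitude $y_0$. The constants of motion and the radial motion depend analytically on $y_0^2$. Hence
\begin{equation}\label{Wexp}
W={\rm const}+{\rm Re}\big(y_0\,w_1e^{i\vartheta_0}+y_0^2\,w_2e^{2i\vartheta_0}\big)+O(y_0^3),
\end{equation}
and the expansion may be differentiated in $\vartheta_0$. For small $y_0$, $M$ thus has exactly two zeros if $w_1\ne0$, and exactly four if $w_1=0\ne w_2$, all simple. Both coefficients are analytic in $R_0$. {\em Result A therefore follows once we show that $w_1$ and $w_2$ cannot both vanish identically.}

For $m=1,2$, define the {\em reduction} of a function of $(r,\dot r,y,\dot y)$ as follows. Set $\dot y=i\Upsilon y$ and take the coefficient of $v^m$ (of $y^m$ if $a=0$). Using $\dot r^2=R$, write this coefficient as $f_0(r)+\dot rf_1(r)$. The reduction is $f=f_0-im\Upsilon\int_0^rf_1\,\dd r$. If $f$ is the reduction of $H_1$, integration by parts shows that $w_m$ is a non-zero constant times
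\begin{equation}\label{wm}
\int_{-\infty}^\infty e^{im\Upsilon\lambda}\,[f(r)-f(R_0)]\,\dd\lambda .
\end{equation}

The relation $\dot y=i\Upsilon y$ solves the polar equations with $K=X^2$ modulo $y^3$. Consequently separable terms reduce to constants, and total derivatives reduce to constants plus functions
\[
{\cal D}g=Rg''+\tfrac12R'g'+m^2\Upsilon^2g .
\]
The integral (\ref{wm}) vanishes on all of these. Explicitly,
\begin{equation}\label{D}
{\cal D}r^j=j(j+1)(E^2-1)r^{j+2}+j(2j+1)r^{j+1}+(m^2-j^2)\Upsilon^2r^j+j(2j-1)X^2r^{j-1}.
\end{equation}

\subsection{Continuation to the ring singularity}

Let $\Gamma\subset{\cal E}$ be an ellipse enclosing the cardioid of section \ref{orbits}, and take $R_0$ close to $r_I$. For $\rho\in\Gamma$, equation (\ref{hom}) gives
\[
\frac1{\rho-r}-\frac1{\rho-R_0}=\frac{(r_a-R_0)(1+\cos\beta)}{(\rho-R_0)^2\,[\cosh\kappa\lambda+\cos\beta(\rho)]},\qquad
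\sin^2\frac{\beta(\rho)}2=\Big(1-\frac{R_0}{r_a}\Big)\frac{\rho}{\rho-R_0}.
\]
The last expression equals $0$, $1$ or $\infty$ only at $\rho=0$, $r_a$ or $R_0$. So $\beta(\rho)$ is holomorphic on and outside $\Gamma$, with $\beta(\infty)=\beta$. By Cauchy's formula and (\ref{FT}), the integral (\ref{wm}) is a non-zero multiple of
\begin{equation}\label{I}
{\cal I}[f]=\frac1{2\pi i}\oint_\Gamma f(\rho)\,\frac{\sinh\omega\beta(\rho)}{\omega\sin\beta(\rho)}\,\frac{R_0\,\dd\rho}{(\rho-R_0)^2},\qquad \omega=\frac{m\Upsilon}{\kappa}.
\end{equation}

We continue (\ref{I}) along the path of section \ref{orbits}. We make small detours around the finitely many points where $R_0=r_a$ or where $E$, $X$, $\Upsilon$ or $\omega$ is singular. The points $0,R_0,r_a$ stay inside $\Gamma$, and $f$ is holomorphic in ${\cal E}$ and polynomial in $E,X,\Upsilon$. So the continuation is analytic. {\em If $w_m\equiv0$, then ${\cal I}[f]=0$ all the way to $s\to0$.}

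Near the end of the path we put $r=s^2x$ and shrink $\Gamma$ to $|x|=3$. The functional ${\cal I}$ then acts on any function holomorphic near $r=0$. It annihilates constants. It also annihilates every ${\cal D}g$: this holds for polynomial $g$ by continuation, and in general by Taylor approximation.

For the rest of this section $a>0$. As $s\to0$, equations (\ref{par}) give
\begin{equation}\label{lim}
E^2\sim\frac{a}{2s^3},\qquad X^2\sim\frac{as^3}{2},\qquad \Upsilon^2\sim\kappa^2\sim\frac{3as}{2},\qquad \frac{r_a}{R_0}\to-2 .
\end{equation}
Thus $\omega^2\to m^2$ and $\beta\to\beta_0$, where $\cos\beta_0=-2$. The functional ${\cal I}$ has a limit ${\cal I}_0$, which annihilates the image of ${\cal D}_0=\lim{\cal D}/\Upsilon^2$:
\begin{equation}\label{D0}
{\cal D}_0x^j=\tfrac13j(j+1)x^{j+2}+(m^2-j^2)x^j+\tfrac13j(2j-1)x^{j-1}.
\end{equation}
We write $\simeq$ for equality modulo constants and the image of ${\cal D}$, or of ${\cal D}_0$ acting on polynomials. By (\ref{D0}), every real polynomial is equivalent to a real combination of $x-1$ and $(x-1)^2$. The residues of (\ref{I}) at infinity give
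\[
{\cal I}_0[x-1]=\frac{\sinh m\beta_0}{m\sin\beta_0},\qquad
\frac{{\cal I}_0[(x-1)^2]}{{\cal I}_0[x-1]}=\tan\frac{\beta_0}2\,\big(m\coth m\beta_0-\cot\beta_0\big).
\]
Here $\tan(\beta_0/2)$ and $\cot\beta_0$ are non-zero and purely imaginary. Since ${\rm Re}\,\beta_0$ is an odd multiple of $\pi$, we have $\sinh m\beta_0\ne0$ and ${\rm Re}\coth m\beta_0\ne0$. The ratio is therefore not real, and we obtain the following test:
\begin{equation}\label{test}
{\cal I}[f]=0,\quad f=s^N[p(x)+O(s)],\quad p\ \text{a real polynomial}\qquad\Longrightarrow\qquad p\simeq0 .
\end{equation}
By degree, no non-zero combination of $x$ and $x^2$ is equivalent to zero.

\subsection{The polynomial potentials}

Equation (\ref{Teuk}) has eight independent solutions of degree at most three in $r$ and in $v$. They have $\psi_0=0$; compare \cite{KK}, where such potentials are related to type D perturbations. With $k=r^3/3-r^2+a^2r$ and $\tilde k=v^3/3+a^2v$, seven of them are
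\[
\begin{array}{c|ccccccc}
\Phi&\ 1\ &\ k\ &\ \tilde k\ &(r-1)v&(r-1)(v^2-a^2)&(r^2-a^2)v&(r^2-a^2)(v^2-a^2)\\ \hline
B&0&rC&-vA&0&-vA&rC&-2rvJ
\end{array}
\]
For each, substitution of (\ref{eom}) shows that $\frac12{\cal G}[\Phi]-\dot B$ is separable. The eighth is $\Phi=k\tilde k$. For it, $\frac12{\cal G}[\Phi]-\dot B-\frac13rv\Sigma$ is separable, with
\[
B=(r-1)\tilde k\,(C+E)-vk\,(A+E)-Erv\zeta-r\dot v+\tfrac13\zeta\,(r\dot v+v\dot r).
\]
The reduction of $rv\Sigma$ is $r^3$ for $m=1$ and zero for $m=2$.

Now expand any solution of (\ref{Teuk}) in homogeneous polynomials $\Phi^{(n)}(r,v)$. Its lowest term solves the wave equation $\Phi_{rr}=\Phi_{vv}$. That term is thus a combination of $\zeta^n$ and $\eta^n$, and is determined by the coefficients of $r^n$ and $r^{n-1}v$. We say that $\Phi$ has {\em level at least $n$} if it has no terms of degree below $n$ and $\Phi^{(n)}$ is a multiple of $\zeta^n$.

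Level at least 4 amounts to eight linear conditions. The coefficients of $1,r,r^2,r^3,v,rv,r^2v$ must vanish, and that of $r^3v$ must be $-4$ times that of $r^4$. A combination of the eight polynomials which meets these conditions has zero Cauchy data on $v=0$, and so vanishes. Consequently, {\em every solution is uniquely the sum of a combination of the eight polynomials and a solution of level at least 4.}

\subsection{The two leading orders}

Let $\Phi$ have level at least $n$. Write $\Phi^{(n)}=a^2F$ with $F=c_1\zeta^n$, and put $U=(\partial_r+\partial_v)\Phi^{(n+1)}$. The terms of degree $n-1$ in (\ref{Teuk}) give $U_r-U_v=2(rF''-F')$, so
\[
U=rF'-\tfrac32F+G,\qquad G=c_2\eta^n .
\]
If $c_1=c_2=0$, then $\Phi$ has level at least $n+1$.

Put $\alpha=a^2A-aX$, $\gamma=a^2C-aX$ and $q=2X/a$. For $|x|=3$ and $|v|=|s|^2$, both $\alpha$ and $\gamma$ are $O(s^{5/2})$. Up to terms smaller by a factor $O(s^2)$, we have $a^2N_{AC}=\Upsilon^2+E(\alpha+\gamma)$, similarly for $N_{AA}$ and $N_{CC}$, and
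\[
\dot r=\alpha+Er^2-qr,\quad \dot\alpha=X^2+q\alpha-r(\Upsilon^2+2E\alpha),\quad
\dot v=\gamma+Ev^2,\quad \dot\gamma=-v(\Upsilon^2+2E\gamma).
\]
In (\ref{G}), the terms of $\Phi$ of degree $n+2$ and higher contribute $O(s^{2n+3})$, and ${\cal G}[F]=J^2[(\zeta-1)F''-2F']$. Therefore, up to $O(s^{2n+3})$,
\[
a^2{\cal G}=(\Upsilon^2\zeta-X^2)(U_r+U_v)+(2E\zeta-q)(\gamma U_r+\alpha U_v)+2E(\alpha-\gamma)U-(\alpha-\gamma)^2F''.
\]

The velocities can be eliminated by means of $\alpha-\gamma=\dot\zeta-E\zeta\eta+qr$ and $\alpha+\gamma=\dot\eta-E(r^2+v^2)+qr$. From the terms with $G$ we subtract the derivative of $(2E\zeta-q)G$. To the terms with $F$ we add the derivative of $(\alpha-\gamma)F'$, which turns them into
\[
-(\alpha-\gamma)\big[(n-1)(n-3)EF+\tfrac12qF'\big];
\]
the part of this containing $\dot\zeta$ is again a total derivative. Finally, $Eq=-1+O(s)$ and $q^2=O(s^3)$. Up to total derivatives and $O(s^{2n+3})$, we arrive at
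\begin{align}
a^2{\cal G}={}&c_1\Big\{(n-1)(n-3)(E^2\zeta\eta+r)-\tfrac n2\eta\Big\}\zeta^n
+c_2\Big\{2n(\Upsilon^2\zeta-X^2)\nonumber\\
&-2E^2\zeta\big[n(r^2+v^2)+\eta^2\big]-(3n+2)r^2+(2n-2)rv-nv^2\Big\}\eta^{n-1}.\label{main}
\end{align}
With $j=n-m$, its reduction has the form
\begin{equation}\label{red}
f\simeq p_1E^2r^{j+2}+p_2r^{j+1}+p_3\Upsilon^2r^j+p_4X^2r^{j-1}+O(s^{2j+3}).
\end{equation}
The error bound follows from Cauchy's estimates, since $|R|$ is comparable to $|s|^5$ on $|x|=3$. The $p_2$ term has order $s^{2j+2}$, and the other three have order $s^{2j+1}$.

\subsection{Independence of consecutive powers}\label{arith}

We need one more fact: {\em for $j\ge5$ and $m=1,2$, no non-zero combination of $x^j$ and $x^{j-1}$ is equivalent to zero.}

Suppose such a combination equals ${\cal D}_0g+{\rm const}$, with $g=\sum_{i\ge1}g_ix^i$. Then $g$ has degree at most $j-2$, and by (\ref{D0})
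\begin{equation}\label{rec}
(i+1)(2i+1)g_{i+1}=3(i^2-m^2)g_i-(i-1)(i-2)g_{i-2}
\end{equation}
for $1\le i\le j-2$. Hence $g_1\ne0$ and $g_{j-1}=0$. It suffices to show that the solution of (\ref{rec}) with $g_1=1$ has $g_N\ne0$ for all $N\ge4$. Below, $\ord$ is the exponent of 2 in a rational number, and congruences are 2-adic.

For $m=1$ we have $g_2=g_3=0$ and $g_4=-1/14$. Let $N$ be a multiple of 4 with $g_N\ne0$, and put $\hat g_i=g_i/g_N$. Suppose that $\ord\hat g_{N-2}\ge2$ and $\ord\hat g_{N-1}\ge4$, as is true for $N=4$. Then (\ref{rec}) for $i=N,N+1,N+2$ gives in turn
\[
\hat g_{N+1}\equiv3(N-1),\qquad \hat g_{N+2}/N\equiv3(N-1),\qquad \hat g_{N+3}/N\equiv4\pmod 8 .
\]
For $i=N+3$ it gives $\ord\hat g_{N+4}=1-\ord(N+4)<0$. These four numbers are non-zero, and the supposition holds again at $N+4$.

For $m=2$, put $\xi=x/(1-x)$, so that ${\cal D}_0=\xi(\xi+\frac23)\partial_\xi^2+(\xi+\frac13)\partial_\xi+4$. Solving ${\cal D}_0g={\rm const}$ in powers of $\xi$ yields
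\[
g_N=\sum_{i=1}^N\binom{N-1}{i-1}t_i,\qquad t_1=1,\qquad t_{i+1}=-\frac{3(i^2+4)}{(i+1)(2i+1)}\,t_i .
\]
Here $\ord t_i=2\lfloor\frac{i-1}2\rfloor+\lfloor\frac{i+1}4\rfloor-\ord(i!)$. This is positive except for $t_1=1$, $t_2=-5/2$ and $t_4=-39/7$. Thus
\[
g_N\equiv1-\tfrac52(N-1)+\tbinom{N-1}{3}\pmod2 .
\]
So $\ord g_N=-1$ for even $N$, and $\ord g_N=0$ for $N\equiv1\pmod4$. For $N\equiv3\pmod4$ with $N\ge7$, equation (\ref{rec}) reads
\[
N(2N-1)g_N=(N-3)\big[3(N+1)g_{N-1}-(N-2)g_{N-3}\big].
\]
The bracket has $\ord=-1$, so again $g_N\ne0$.

\section{Zeros of the Melnikov function}\label{zeros}

\subsection{Result A for a rotating hole}

Suppose that $w_1\equiv w_2\equiv0$. Let $\Phi^*$ be obtained from $\Phi$ by conjugating its Taylor coefficients in $(r,v)$. On real orbits, complex conjugation reverses $v$ and $\dot v$. So the reduction of ${\cal G}+\bar{\cal G}$ is that of ${\cal G}[\Phi+(-1)^m\Phi^*]$.

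We may therefore work with $i(\Phi-\Phi^*)$ for $m=1$ and with $\Phi+\Phi^*$ for $m=2$. Both are solutions of (\ref{Teuk}) with real Taylor coefficients. After continuing to small $s$, we split off the eight polynomials. What remains is a real solution $\hat\Phi$ of level at least 4, and
\[
{\cal I}[f+c_0r^3]=0 ,
\]
where $f$ is the reduction of $a^2{\cal G}[\hat\Phi]$. The real constant $c_0$ collects all the $rv\Sigma$ terms, and it is absent for $m=2$.

We show that $c_1=c_2=0$ at each level $n\ge4$. The five cases with $j\le4$ come first. In each, we read $f$ off (\ref{main}), add a multiple of ${\cal D}r^j$, and apply (\ref{test}) at the orders $s^{2j+1}$ and $s^{2j+2}$. Errors $O(s^{2j+3})$ are omitted.

For $m=1$, equation (\ref{D0}) gives $x^4\simeq\frac32x^2-x$ and $x^5\simeq-\frac54x^2$. Also ${\cal D}r\simeq0$ and (\ref{par}) give
\begin{equation}\label{r3}
r^3\simeq-\frac{3r^2}{2(E^2-1)}=-\frac{6r^2}{a^2}\Big[X^2+\frac32s^4+O(s^5)\Big].
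\end{equation}

{\em Case $m=1$, $n=4$.} With $d=15c_1+6c_2$, we find $f\simeq d\,(r^4+X^2r^2)-8c_1\Upsilon^2r^3$. By (\ref{r3}), the order $s^7$ requires $d=6c_0/a^2$. The order $s^8$ then requires
\[
0\simeq dx^4+36c_1x^2-\tfrac32dx^2\simeq36c_1x^2-dx .
\]
Hence $c_0=c_1=c_2=0$, and $c_0$ plays no further role.

{\em Case $m=1$, $n=5$.} Here $f\simeq(14c_1+4c_2)(3r^5+4X^2r^3)-30c_1\Upsilon^2r^4$, and $X^2r^3\simeq-\frac32s^{10}x^2$ by (\ref{r3}). The order $s^9$ gives $c_1=0$. The order $s^{10}$ gives $0\simeq c_2(12x^5-24x^2)\simeq-39c_2x^2$, so $c_2=0$.

For $m=2$, equation (\ref{D0}) gives $x^3\simeq-\frac92x$, $x^4\simeq-x$ and $x^5\simeq\frac54(x^3-x^2)$.

{\em Case $m=2$, $n=4$.} Here $f\simeq(15c_1+6c_2)E^2r^4+(14c_1+12c_2)r^3$. Both brackets must vanish, so $c_1=c_2=0$.

{\em Case $m=2$, $n=5$.} Here $f\simeq72c_1E^2r^5+(\frac{135}2c_1+9c_2)r^4$, with the same conclusion.

{\em Case $m=2$, $n=6$.} Here
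\[
f\simeq(24c_2-180c_1)r^5+126c_1\Upsilon^2r^4+(20c_2-294c_1)X^2r^3 .
\]
From $\Upsilon^2{\cal D}r^2-2X^2{\cal D}r\simeq0$ we get $3\Upsilon^2r^4\simeq2X^2r^3+s^{10}(3x^2-15x^3)$. The order $s^9$ thus gives $20c_2=210c_1$. The order $s^{10}$ gives
\[
0\simeq c_1(72x^5+126x^2-630x^3)\simeq c_1(36x^2+2430x),
\]
so $c_1=c_2=0$.

{\em All cases with $j\ge5$.} By (\ref{test}) and section \ref{arith}, the leading part of (\ref{red}) must be a multiple of ${\cal D}_0x^j$. So for some real $t$,
\[
p_1=tj(j+1),\qquad p_3=t(m^2-j^2),\qquad p_4=tj(2j-1).
\]
On the other hand, (\ref{main}) gives $p_4=-2n\binom{n-1}{m}c_2$ and $jp_3=-(j-m)p_4$. Together these imply $t(j-m)(j-m-1)=0$, so $t=0$ and $c_2=0$. Then
\[
0=p_1=(-1)^m(n-1)(n-3)\Big[\tbinom{n+1}{m}-\tbinom{n+1}{m-1}\Big]c_1
\]
gives $c_1=0$.

By induction on $n$, $\hat\Phi=0$ for both values of $m$. So $\Phi$ is a polynomial of degree at most three in $r$, and $\psi_0\equiv0$. This contradicts the definition of a tide and proves Result A for $a>0$.

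\subsection{Result A for the Schwarzschild hole}

By (\ref{HS}), the reduction of $H_1$ is
\[
f=r^3\big[(2E^2-1)r+2\big]\chi''+2X^2\chi'+EX\,\tilde\chi ,
\]
where $\chi(r)$ and $\tilde\chi(r)$ are the coefficients of $y^m$ in $\sum e_lP_l(r-1)P_l(y)$ and $\sum o_lf_l^{\rm o}(r)P_l'(y)$. For $l\ge2$, each of $P_l$ and $P_l'$ contains $y$ or $y^2$. Expansions in orthogonal polynomials are unique, so for $m=1$ or $m=2$ the functions $\chi''$ and $\tilde\chi$ are not both zero. Fix that $m$.

As $s\to0$, we now have $E^2\sim-4/(3s^2)$, $X^2\sim-s^4/3$ and $EX\sim2s/3$. The linear part of $\chi$ only adds a constant to $f$. Its lowest power $r^n$ with $n\ge2$, and the lowest power $r^{\tilde n}$ of $\tilde\chi$ (for which $\tilde n\ge3$), give non-zero real multiples of
\begin{equation}\label{lead}
s^{2n+2}\big[(n-1)(4x^{n+2}-3x^{n+1})+x^{n-1}\big]\qquad\text{and}\qquad s^{2\tilde n+1}x^{\tilde n}.
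\end{equation}
The exponents of $s$ differ in parity, so exactly one of these is the leading term of $f$.

Further, $\omega\to0$ and $\sin^2(\beta(\rho)/2)\to3x/(x-1)$. For large real $x$, the limiting ${\rm Re}\,\beta(\rho)$ is a fixed odd multiple of $\pi$, and $\sin\beta(\rho)=\pm2i\sqrt{3x(2x+1)}/(x-1)$. Hence the imaginary part of ${\cal I}_0[x^N]$ is a fixed non-zero multiple of
\[
\mu_N=\frac1{2\pi i}\oint\frac{x^N\,\dd x}{(x-1)\sqrt{x(x+1/2)}}=\sum_{j=0}^{N-1}\binom{-1/2}{j}2^{-j}.
\]
The sum alternates with decreasing terms, so $\frac34\le\mu_N\le1$ for $N\ge1$. In particular $4\mu_{n+2}\ge3\mu_{n+1}$, and ${\cal I}_0$ is non-zero on both polynomials in (\ref{lead}). Thus $w_m\not\equiv0$, which completes the proof of Result A.

\subsection{Result B}

Homoclinic orbits have $E^2>8/9$ in the Schwarzschild field and $E^2>27/32$ in the extreme Reissner-Nordstr\"om field \cite{PS}. So $2E^2>1$ in both. The zeros of $P_l'$, $P_l''$ and $P^{(1,3)}_{l-2}$ lie in $(-1,1)$. It follows that every radial function in (\ref{HS}) and (\ref{HMP}) is a non-constant polynomial in $r-R_0$ with non-negative coefficients.

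By (\ref{hom}) and (\ref{FT}), the Fourier transform of $r(\lambda)-R_0$ is strictly positive. The transforms of its powers are convolutions of positive functions. Therefore {\em the transforms of $f_l^{\rm e}(r)-f_l^{\rm e}(R_0)$ and $f_l^{\rm o}(r)-f_l^{\rm o}(R_0)$ are strictly positive at every frequency.}

For an orbit of inclination $\iota$ we have $y=\sin\iota\,\cos(\sqrt K\lambda+\vartheta_0)$ and $L=\sqrt K\cos\iota$. Regard $(\iota,\vartheta_0)$ as coordinates on a sphere. At fixed $\lambda$, $P_l(y)$ is a spherical harmonic of degree $l$ on it. So is $\cos\iota\,P_l'(y)$, being the derivative of the former under a rotation. The $l$-th term of $W$ is thus a spherical harmonic of degree $l$.

By the positivity just shown, the $e^{il\vartheta_0}$ component of this term is a non-zero multiple of $e_l\sin^l\iota$. For $l\ge2$, its $e^{i(l-1)\vartheta_0}$ component is a non-zero multiple of $o_l\cos\iota\,\sin^{l-1}\iota$. Harmonics of different degrees are orthogonal and cannot cancel. Hence some non-constant Fourier mode of $W$ has a coefficient which is not identically zero in $\iota$. That coefficient is analytic on $[0,\pi]$, so it has finitely many zeros. At all other inclinations (leaving aside $L=0$), $W$ is not constant and $M$ changes sign. This proves Result B.

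\subsection{Remarks and earlier work}\label{remarks}

Result A also has consequences far from the equatorial plane. By (\ref{G}) and (\ref{HS}), $M$ depends analytically on the parameters of the separatrix. Take any connected family of separatrices which stay at $r<b$ and include those of Result A. Then $M$ can vanish identically only on a closed subset of measure zero. Every other separatrix of the family splits with positive topological entropy.

For a reflection-symmetric source, $w_1=0$. By (\ref{Wexp}), $M$ is then close to a sinusoid of period $\pi$ whose amplitude is proportional to $y_0^2$. This is the shape seen most often in \cite{PS}.

The Melnikov method was brought to black holes by Moeckel \cite{Moe}, who treated a Schwarzschild hole in the field of a distant body, and by Bombelli and Calzetta \cite{BC}, who treated time-periodic perturbations. Bizyaev \cite{Biz} applied it to the Schwarzschild-Melvin metric. Xue \cite{Xue} derived chaotic and diffusing orbits for perturbations of the Schwarzschild and Kerr metrics, assuming that certain Melnikov functions are non-degenerate. He verified such conditions for explicit perturbations of Schwarzschild only.

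For holes in the quadrupolar tide of a companion, Katagiri and Cardoso \cite{KC} and Destounis {\em et al.}\ \cite{Des} found numerical evidence of chaos. Ramond \cite{Ram} studied the loss of integrability caused by a tidal quadrupole of the moving body itself. Evaluating Melnikov integrals by residues and continuing them in a parameter are classical devices. As far as we know, the pole-free integrand (\ref{G}) and the continuation to the ring singularity are new.

\section{Concluding remarks}\label{concl}

We have shown that no weak, stationary and axisymmetric distribution of matter outside a radius $b>6M$ can tidally deform a subextremal Kerr hole without making some bound geodesics chaotic. The multipoles of the source cannot be tuned to cancel the splitting of the separatrix. For the sources of \cite{PS}, the splitting now holds in the exact relativistic metrics, at every energy for which the homoclinic orbit stays inside the source.

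The results are perturbative, and the admissible size of $\epsilon$ depends on the source and on the orbit. We have not shown that the exceptional energies in Result A or the exceptional inclinations in Result B are absent. Homoclinic orbits which reach the matter, and the extreme Kerr hole, also lie outside the argument.

\end{document}
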